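# A one-page proof of the uniform Agmon lower bound for Schrödinger eigenfunctions on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Léautaud proved that the Dirichlet eigenfunctions of $-\varepsilon^2\partial_x^2+V_\varepsilon$ in a single well satisfy lower bounds at the exact Agmon rate, uniformly in the energy. Their proof rests on the propagation of semiclassical measures up to the boundary. We prove the theorem with one differential inequality, valid on the whole interval and at every energy. The proof uses only calculus, and it needs only a continuous limit potential and uniform convergence. For unperturbed potentials it also reduces the loss $e^{-\delta/\varepsilon}$ to a power of $\varepsilon$.

## 1. Introduction

Call a continuous function $V:[0,L]\to\mathbb R$ a *single well* if, for some $x_0\in[0,L]$, it is nonincreasing on $[0,x_0]$ and nondecreasing on $[x_0,L]$. For real potentials $V_\varepsilon\in L^\infty(0,L)$, consider the solutions $(E,\psi)$ of

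$$
-\varepsilon^2\psi''+V_\varepsilon\psi=E\psi,\qquad \psi\in H^2\cap H^1_0(0,L),\qquad \|\psi\|_{L^2(0,L)}=1. \tag{1}
$$

Write $t_\pm=\max(\pm t,0)$, and put

$$
\bar E=\max(E,\min V),\qquad g=\sqrt{(V-\bar E)_+},\qquad d_E(x)=\Big|\int_{x_0}^x g\Big|,\qquad d_E(U)=\inf_U d_E .
$$

Thus $d_E$ is the Agmon distance to the allowed region $\{V\le E\}$. It is the function $d_{A,E}$ of [LL1], with the same convention for $E<\min V$.

**Theorem 1.** *Let $V$ be a single well, and suppose that $\|V_\varepsilon-V\|_\infty\to0$ as $\varepsilon\to0$. Let $U\subset[0,L]$ be an interval with nonempty interior, and let $\delta>0$. There is $\varepsilon_0>0$ such that, for all $0<\varepsilon<\varepsilon_0$ and all solutions $(E,\psi)$ of (1),*

$$
\|\psi\|_{L^2(U)}\ge e^{-(d_E(U)+\delta)/\varepsilon},
\qquad
\frac{\varepsilon|\psi'(b)|}{\sqrt{1+|E|}}\ge e^{-(d_E(b)+\delta)/\varepsilon}\quad(b=0,L).
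$$

### Previous results

Allibert [A] proved an analogous bound with the Agmon distance of the ground energy in place of $d_E$. The main theorem of Laurent and Léautaud [LL1, Theorem 1.4] is Theorem 1 under the following stronger hypothesis.

> **(LL)** $V_\varepsilon\to V$ in $C^1([0,L])$, and the only critical point of $V$ in $[0,L]$ is an interior minimum $x_0$.

They also prove matching upper bounds for continuous, strictly monotone wells [LL1, Theorem 1.3]. Both results are applied to a control problem in [LL2].

I know of no proof of their lower bound other than the original one, which has four stages:

1. Transport equations are derived for semiclassical measures at elliptic, hyperbolic and glancing boundary points, following Gérard and Leichtnam [GL].
2. These measures are classified in seven energy regimes.
3. A lower bound in the allowed region is deduced by contradiction.
4. That bound is carried across the turning points, and then through the forbidden region, by two different Gronwall estimates inspired by [A].

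### What is new

Section 2 is a complete proof of Theorem 1. It dispenses with the first three stages and replaces the fourth by a single estimate. It uses no semiclassical measures or pseudodifferential operators, and it does not split into spatial regions or energy regimes. It also removes the differentiability and strict monotonicity assumptions.

The idea is as follows. If $\varepsilon^2\psi''=W\psi$ and $a(x)>0$, the logarithmic derivative of $\varepsilon^2\psi'^2+a\psi^2$ is bounded by

$$
\frac{|a+W|}{\varepsilon\sqrt a}+\frac{|a'|}{a}.
$$

For $a=|W|$, the first term is exactly the Agmon rate $2\sqrt{W_+}/\varepsilon$, on both sides of a turning point. Adding a small constant to $a$ bounds the second term independently of $\varepsilon$ and $E$. The estimate can then be started from one point, and the maximum of $|\psi|$ provides such a point.

Two short complements follow; neither is used for Theorem 1. Section 3 makes the loss explicit and shows that it is polynomial when $V_\varepsilon=V$. Section 4 gives an elementary proof of the description of limit measures [LL1, Theorem 1.6], on which the original argument relied.

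The individual tools are classical. Pointwise energies are used in [A], [LL1] and, for resolvent estimates, by Datchev and Shapiro [DS]. Smoothing the coefficient of an energy and adding a small constant is the approximate energy method for hyperbolic equations [CDS, CJS]. The fact that an eigenfunction peaks in the allowed region is used by Vanlaere [V, §3.3], in related localization estimates for a singular Grushin operator.

## 2. Proof of Theorem 1

Let $K=\|V\|_\infty+6$, and fix $\eta\in(0,1]$ with $(7L+2K)\eta\le\delta$. Fix a Lipschitz function $p$ with $\|p-V\|_\infty\le\eta^2$; under (LL), simply take $p=V$. Let $\varepsilon\le1$ be so small that $\|V_\varepsilon-V\|_\infty\le\eta^2$.

A solution of (1) is determined by $\psi'(0)$, so after multiplying by a constant of modulus one we may take $\psi$ real. Put $W=V_\varepsilon-E$. Then $\varepsilon^2\psi''=W\psi$, so $\psi'$ is Lipschitz, and almost everywhere

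$$
\tfrac12\varepsilon^2(\psi^2)''=\varepsilon^2\psi'^2+W\psi^2. \tag{2}
$$

**Step 1: a starting point.** Let $z$ maximize $\psi^2$. Then $\psi(z)^2\ge1/L$, so $z\in(0,L)$. We claim that

$$
V(z)\le E+\eta^2. \tag{3}
$$

Otherwise $W>0$ almost everywhere near $z$, and (2) would make $\psi^2$ strictly convex near an interior maximum, which is impossible. Since $V\le V(z)$ between $x_0$ and $z$, (3) gives

$$
0\le\bar E-E\le\eta^2,\qquad d_E(z)\le L\eta. \tag{4}
$$

**Step 2: one differential inequality.** Define the positive Lipschitz functions

$$
a=|p-\bar E|+2\eta^2,\qquad F=\varepsilon^2\psi'^2+a\psi^2.
$$

With $u=V-\bar E$, we have

$$
|u|+\eta^2\le a\le|u|+3\eta^2,\qquad u-\eta^2\le W\le u+2\eta^2.
$$

Since $|u|+u=2g^2$ and $g,\eta\le\sqrt a$, it follows that

$$
0\le a+W\le 2g^2+5\eta^2\le(2g+5\eta)\sqrt a. \tag{5}
$$

Also $a\ge\eta^2$ and $\big|a-|E|\big|\le\|V\|_\infty+4$, so

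$$
K^{-1}\eta^2(1+|E|)\le a\le K(1+|E|). \tag{6}
$$

Now $F'=2(a+W)\psi\psi'+a'\psi^2$ and $2\varepsilon\sqrt a\,|\psi\psi'|\le F$. Hence (5) gives

$$
|F'-a'\psi^2|\le\frac{2g+5\eta}{\varepsilon}\,F. \tag{7}
$$

Moreover $|a'|\psi^2\le\eta^{-2}\|p'\|_\infty F$. Integrate the resulting bound for $|(\log F)'|$ between $z$ and any $x\in[0,L]$. By (4) we have $|\int_z^xg|\le d_E(x)+L\eta$. Using $F(z)\ge a(z)/L$ and (6), we obtain

$$
F(x)\ge c\,(1+|E|)\,e^{-(2d_E(x)+7L\eta)/\varepsilon},
\qquad c=\frac{\eta^2}{KL}\,e^{-L\|p'\|_\infty/\eta^2}. \tag{8}
$$

The constant $c$ does not depend on $\varepsilon$, $E$ or $x$.

**Step 3: observation.** At $b=0,L$ we have $F(b)=\varepsilon^2\psi'(b)^2$. So (8) gives the boundary estimates as soon as $e^{-\delta/\varepsilon}\le c$.

For the interior estimate, (2) and $a+W\ge0$ give

$$
F=\tfrac12\varepsilon^2(\psi^2)''+(a-W)\psi^2\le\tfrac12\varepsilon^2(\psi^2)''+2a\psi^2.
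$$

Let $\chi\ge0$ be smooth and compactly supported in the interior of $U$, with $\int\chi=1$. Integrating by parts twice and using (6), we get

$$
\int\chi F\le\big(\varepsilon^2\|\chi''\|_\infty+2K\|\chi\|_\infty\big)(1+|E|)\,\|\psi\|_{L^2(U)}^2. \tag{9}
$$

Let $y$ be the point of $\overline U$ nearest to $x_0$, so that $d_E(y)=d_E(U)$ for every $E$. Fix $\chi$ supported within distance $\eta$ of $y$. Since $g\le K$, we have $d_E\le d_E(U)+K\eta$ on its support. Then (8) and (9) yield

$$
\|\psi\|_{L^2(U)}^2\ge c'e^{-(2d_E(U)+(7L+2K)\eta)/\varepsilon}\ge c'e^{-(2d_E(U)+\delta)/\varepsilon},
$$

with $c'>0$ independent of $\varepsilon$ and $E$. This gives the interior estimate as soon as $e^{-\delta/\varepsilon}\le c'$. ∎

## 3. An explicit loss

Keeping track of the sign of $a'$ in (7) removes all dependence on the regularity of $V$.

**Theorem 2.** *Let $V$ be a single well with $\|V\|_\infty\le M$, and suppose that*

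$$
\eta:=\max\big(\varepsilon,\|V_\varepsilon-V\|_\infty^{1/2}\big)\le1 .
$$

*There is $c_1>0$, depending only on $L$ and $M$, such that every solution of (1) satisfies*

$$
\frac{\varepsilon|\psi'(b)|}{\sqrt{1+|E|}}\ge c_1\eta^2e^{-(d_E(b)+4L\eta)/\varepsilon},
\qquad
\|\psi\|_{L^2(U)}\ge c_1\varepsilon^{1/2}\eta^2e^{-(d_E(U)+4L\eta)/\varepsilon}
$$

*for $b=0,L$ and all intervals $U\subset[0,L]$ of length at least $\varepsilon$.*

*In particular, if $V_\varepsilon=V$, the right sides are constant multiples of $\varepsilon^2e^{-d_E(b)/\varepsilon}$ and $\varepsilon^{5/2}e^{-d_E(U)/\varepsilon}$.*

*Proof.* The derivation of (2)–(9) did not use the relation between $\eta$ and $\delta$, so these formulas hold with the present $\eta$. Take for $p$ the piecewise linear interpolant of $V$ on a sufficiently fine partition containing $x_0$. Then $p$ is a single well with the same $x_0$.

We improve the constant in (8). By reflection, assume $x\ge z$. By (7),

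$$
(\log F)'\ge-\frac{2g+5\eta}{\varepsilon}-\frac{(a')_-}{a}.
$$

Within $[z,x]$, the function $a$ can decrease only on the two possibly empty intervals

$$
I_1=\{t\in[z,x]:t\le x_0,\ p(t)\ge\bar E\},\qquad
I_2=\{t\in[z,x]:t\ge x_0,\ p(t)\le\bar E\},
$$

and it is monotone on each. On $I_1$, (3) gives $p\le p(z)\le\bar E+2\eta^2$, so $2\eta^2\le a\le4\eta^2$. On $I_2$, (6) shows that $a$ varies by a factor of at most $K^2/\eta^2$. Therefore

$$
\int_z^x\frac{(a')_-}{a}\le\log\frac{2K^2}{\eta^2},
$$

and (8) holds with $c=\eta^4/(2K^3L)$. This proves the boundary estimate.

In (9), take for $\chi$ a fixed bump function rescaled to an interval of length $\varepsilon$ that lies in $\overline U$ and contains $y$. The first factor on the right of (9) is then $O(K/\varepsilon)$, and $d_E\le d_E(U)+K\varepsilon$ on the support of $\chi$. The interior estimate follows. ∎

**The powers $2$ and $5/2$ are optimal** for constants depending only on $L$ and $M$. To see this, take $L=4$, and first consider the step potential $V=-\mathbf 1_{(2,3)}$. For $n\ge1$, set

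$$
k=2\pi n+\pi/2,\qquad \varepsilon=(k^2-\pi^2/4)^{-1/2},\qquad E=\pi^2\varepsilon^2/4.
$$

The $C^1$ function

$$
\phi(x)=\begin{cases}
\sin(\pi x/2), & 0\le x\le2,\\
-\frac{\pi}{2k}\sin(k(x-2)), & 2\le x\le3,\\
-\frac{\pi}{2k}\cos(\pi(x-3)/2), & 3\le x\le4
\end{cases}
$$

is a Dirichlet eigenfunction with eigenvalue $E$, and $\|\phi\|_{L^2}\ge1$. Since $1/k\le\varepsilon$, its normalization $\psi$ satisfies $|\psi'|<3\varepsilon$ on $[3,4]$. Hence

$$
\varepsilon|\psi'(4)|<3\varepsilon^2,\qquad \|\psi\|_{L^2(4-\varepsilon,4)}<3\varepsilon^{5/2}.
$$

For fixed $\varepsilon$, each Dirichlet eigenvalue, and its normalized eigenfunction in the $C^1$ norm, depend continuously on the potential in $L^2$ [PT, Chapters 1–2]. So these strict inequalities, and $E>0$, persist for some continuous single well with values in $[-1,0]$. For that well $d_E\equiv0$, which proves the claim.

## 4. The limit measures

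The following is [LL1, Theorem 1.6], including its quasimode hypothesis. It too follows by differentiating a pointwise energy.

**Theorem 3** (Laurent–Léautaud). *Assume (LL). Let $\varepsilon_n\to0$ and $E_n\to E_*\in\mathbb R\cup\{+\infty\}$. Let $\psi_n\in H^2\cap H^1_0(0,L)$ be normalized in $L^2$, with*

$$
\|-\varepsilon_n^2\psi_n''+(V_{\varepsilon_n}-E_n)\psi_n\|_{L^2}=o(\varepsilon_n).
$$

*Put $(h_n,Q)=(\varepsilon_n,E_*-V)$ if $E_*$ is finite, and $(h_n,Q)=(\varepsilon_n/\sqrt{E_n},1)$ otherwise. Then $E_*\ge\min V$, and the following hold for $b=0,L$.*

* *If $E_*=\min V$, then $|\psi_n|^2dx\rightharpoonup\delta_{x_0}$ and $h_n\psi_n'(b)\to0$.*
* *If $E_*>\min V$, let $J=\{Q>0\}$ and $C=(\int_JQ^{-1/2})^{-1}$. Then*

$$
|\psi_n|^2dx\rightharpoonup C\,\mathbf 1_J\,Q^{-1/2}dx,\qquad |h_n\psi_n'(b)|^2\to2C\sqrt{Q(b)_+}.
$$

*Proof.* After division by $E_n$ when $E_*=+\infty$, the equation reads $h_n^2\psi_n''+Q_n\psi_n=r_n$, where $Q_n\to Q$ in $C^1$ and $\|r_n\|_{L^2}=o(h_n)$. Put $\rho_n=|\psi_n|^2$ and $H_n=h_n^2|\psi_n'|^2+Q_n\rho_n$. Then

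$$
h_n^2|\psi_n'|^2=\tfrac12h_n^2\rho_n''+Q_n\rho_n-\operatorname{Re}(r_n\overline{\psi_n}),
\qquad
H_n'=Q_n'\rho_n+2\operatorname{Re}(r_n\overline{\psi_n'}). \tag{10}
$$

Both $\rho_n$ and $\rho_n'$ vanish at $0$ and $L$. Integrating the first identity gives $h_n\|\psi_n'\|_{L^2}=O(1)$. Hence $r_n\overline{\psi_n'}\to0$ in $L^1$, and $H_n$ is bounded in $W^{1,1}(0,L)$.

Extend $H_n$ continuously to $\mathbb R$ by the constants $|h_n\psi_n'(0)|^2$ and $|h_n\psi_n'(L)|^2$. Every subsequence has a further subsequence along which $\rho_n\,dx$ converges weakly to a probability measure $m$ on $[0,L]$, and $H_n$ converges in $L^1_{\rm loc}(\mathbb R)$ to a function $H$ of bounded variation. Let $\ell_0,\ell_L\ge0$ be the constant values of $H$ to the left of $0$ and to the right of $L$. It suffices to identify $m$, $\ell_0$ and $\ell_L$.

Test the first identity in (10) against functions in $C^2([0,L])$. Integration by parts produces no boundary terms, so $h_n^2|\psi_n'|^2dx\rightharpoonup Qm$. Together with the second identity, this gives

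$$
H\,dx=2Qm\ge0\quad\text{on }[0,L],\qquad H'=Q'm\quad\text{on }\mathbb R. \tag{11}
$$

In particular $m$ is carried by $\{Q\ge0\}$, so $E_*\ge\min V$. If equality holds, then $m=\delta_{x_0}$, and (11) forces $H\equiv0$.

Otherwise $J$ is a nonempty interval, and $Q$ has at most two zeros, each with $Q'\ne0$. In the interior of $J$, (11) gives $H'=Q'H/(2Q)$, so $H=2C\sqrt Q$ for some constant $C$. On $[0,L]\setminus J$ we have $Qm=0$, so $H=0$ there almost everywhere. Thus

$$
H=2C\sqrt{Q_+}\ \text{ on }(0,L),\qquad m=CQ^{-1/2}dx\ \text{ on }J.
$$

It remains to exclude atoms of $m$ at the zeros of $Q$. By (11), the jump of $H$ at a point $x$ is $Q'(x)\,m(\{x\})$.

* At an interior zero, $H$ has no jump, while $Q'\ne0$.
* If $Q(0)=0$, the jump at $0$ is $-\ell_0\le0$, while $Q'(0)>0$.
* If $Q(L)=0$, the jump at $L$ is $\ell_L\ge0$, while $Q'(L)<0$.

In each case $m(\{x\})=0$. So $m=C\mathbf 1_JQ^{-1/2}dx$, and its total mass determines $C$. Since $m$ has no atoms, $H$ has no jumps, and therefore $\ell_b=2C\sqrt{Q(b)_+}$. ∎
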